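\documentclass[12pt, twoside]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, total={14.5cm, 23cm}]{geometry}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\nn}{\mathbf n}

\title[K\"ahler structures on products of projective spaces]{K\"ahler structures on products of projective spaces \\ via extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

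\begin{document}

\begin{abstract}
We study compact K\"ahler manifolds homeomorphic to $\PP^{n_1}\times\dots\times\PP^{n_r}$, for any number of factors. We assume that no two of the integers $n_i+1$ with $n_i\geq 3$ are coprime; this covers all powers $(\PP^m)^r$, all spin products, and all products of dimension at most six. We prove that such a manifold is an iterated projective bundle, built from vector bundles with vanishing Chern classes, over a point or over an even-dimensional minimal manifold of general type. This extends the Hirzebruch--Kodaira theorem to these products and describes all their rationally connected K\"ahler structures. We do not decide whether a base of general type can occur.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All manifolds and varieties below are complex and connected.

A compact K\"ahler manifold homeomorphic to $\PP^n$ is biholomorphic to $\PP^n$. Hirzebruch and Kodaira \cite{HK57} proved this up to one possible exception, namely manifolds of even dimension with ample canonical class. Twenty years later, Yau \cite{Yau77} showed that the exception does not occur.

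For a product of projective spaces, uniqueness fails at once. Hirzebruch \cite{Hir51} found infinitely many complex structures on $S^2\times S^2$, the ruled surfaces $\mathbb F_{2k}$. The question therefore becomes one of classification.

\begin{problem}\label{problem}
Describe the compact K\"ahler manifolds that are homeomorphic to $\PP^{n_1}\times\dots\times\PP^{n_r}$.
\end{problem}

For $\PP^1\times\PP^1$, the classification of surfaces leaves the $\mathbb F_{2k}$ and, possibly, surfaces of general type. The latter cannot be diffeomorphic to $S^2\times S^2$ \cite{FQ95}; whether they can be homeomorphic to it is a long-standing question of Hirzebruch. In higher dimension, Brieskorn \cite{Bri65} studied projective bundles over $\PP^1$. Choi, Masuda, and Suh \cite{CMS10} determined which towers of projectivized sums of line bundles are diffeomorphic to products, and Lafont, Sorcar, and Zheng \cite{LSZ18} classified those diffeomorphic to $(S^2)^r$ up to biholomorphism. In the last two works, the tower is part of the hypothesis.

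There are also numerical characterizations of the product itself. Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang, and Watanabe \cite[Corollary~1.5]{EFG25} recognize it among Fano varieties by a decomposition of the anticanonical class into nef divisors. In Problem~\ref{problem}, the manifold need not be Fano, and the classes corresponding to the hyperplane classes need not be nef; see Example~\ref{ex:serre}.

\medskip

In this article, we obtain the tower from the topology. We use only the following data.

\begin{definition}\label{def:type}
Let $\nn=(n_1,\dots,n_r)$ be a sequence of positive integers. A compact K\"ahler manifold $X$ is {\em of type $\nn$} if there are classes $h_1,\dots,h_r\in H^2(X,\ZZ)$ such that
\[
H^*(X,\ZZ)=\ZZ[h_1,\dots,h_r]/(h_1^{n_1+1},\dots,h_r^{n_r+1}),
\qquad
p(X)=\prod_{i=1}^r(1+h_i^2)^{n_i+1},
\]
where $p(X)$ is the total Pontryagin class. A point has the empty type.

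We call $\nn$ {\em admissible} if $\gcd(n_i+1,n_j+1)>1$ whenever $n_i,n_j\geq 3$.
\end{definition}

Rational Pontryagin classes are homeomorphism invariants by Novikov's theorem \cite{Nov65}. Hence the manifolds in Problem~\ref{problem} are simply connected and of type $\nn$. A sequence is admissible, for instance, if its entries are all equal, if they are all odd, if at most one of them exceeds $2$, or if their sum is at most $6$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold of admissible type $\nn$. After reordering the $n_i$, there are an integer $0\leq s\leq r$ and morphisms of projective manifolds
\[
X=X_0\longrightarrow X_1\longrightarrow\dots\longrightarrow X_s=Y
\]
with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $1\leq i\leq s$, we have $X_{i-1}=\PP(\EE_i)$, where $\EE_i$ is a vector bundle of rank $n_i+1$ on $X_i$ with total Chern class $c(\EE_i)=1$;
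\item $Y$ is of type $(n_{s+1},\dots,n_r)$;
\item either $Y$ is a point, or $\dim Y$ is even and $K_Y$ is nef and big;
\item if $X$ is simply connected, then $r-s\neq 1$.
\end{enumerate}
In particular, $X\to Y$ is the maximal rationally connected fibration of $X$, and it is a smooth morphism.
\end{theorem}

For $r=1$, parts (i)--(iii) recover the theorem of Hirzebruch and Kodaira, and part (iv) is Yau's. For rationally connected manifolds, we get an exact description.

\begin{corollary}\label{cor:rc}
Let $\nn$ be admissible. The rationally connected manifolds of type $\nn$ are precisely the iterated projective bundles over a point whose successive vector bundles have vanishing Chern classes and ranks $n_1+1,\dots,n_r+1$, in some order. In particular, they are rational.
\end{corollary}

For two factors of different parity, no hypothesis on the complex structure is needed beyond the K\"ahler condition.

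\begin{corollary}\label{cor:two}
Let $a,b$ be positive integers with $a+b$ odd. Assume that $\min(a,b)\leq 2$ or that $\gcd(a+1,b+1)>1$. Then every compact K\"ahler manifold homeomorphic to $\PP^a\times\PP^b$ is the projectivization of a vector bundle with vanishing Chern classes on $\PP^a$ or on $\PP^b$.
\end{corollary}

We prove Theorem~\ref{thm:main} by contracting extremal rays one at a time. The main task is to exclude birational contractions, and it is carried out in the next statement, which holds for every type.

\begin{theorem}[{cf.~Proposition~\ref{prop:fiber} and Theorem~\ref{thm:birational}}]\label{thm:rays}
Let $X$ be of type $\nn$, and let $f$ be the contraction of a $K_X$-negative extremal ray. Then one of the following holds:
\begin{enumerate}
\item $f$ is the projectivization of a vector bundle with vanishing Chern classes;
\item $f$ is birational, its exceptional locus has codimension $b\geq 3$, and there are indices $i,j$ with $n_i,n_j\geq b$ and $\gcd(n_i+1,n_j+1)=1$.
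\end{enumerate}
\end{theorem}

The hard Lefschetz theorem restricts birational contractions to semismall ones of length one. This use of hard Lefschetz is due to Wi\'sniewski \cite{Wis98}; see also de Cataldo and Migliorini \cite{dCM02}. To treat these remaining contractions, we compare Newton polytopes. This shows that the contracted curves involve exactly two factors, and it determines the class of an exceptional component up to a scalar.

\medskip

Our results fall short of a full solution of Problem~\ref{problem} in two respects. First, we do not exclude a base of general type when $r-s\geq 2$; in the smallest case this is Hirzebruch's question recalled above. Second, we do not exclude case (2) of Theorem~\ref{thm:rays} for inadmissible types, the first of which is $(3,4)$. Remark~\ref{rem:inadmissible} isolates what is needed for this.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote and computes the first Chern class. Contractions of fiber type are treated in Section~\ref{sec:fiber}, and birational contractions in Section~\ref{sec:birational}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.

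\section{Preliminaries}\label{sec:prelim}

In this section, we fix our conventions and draw the first consequences of Definition~\ref{def:type}. We write $\PP(\EE)$ for the bundle of one-dimensional quotients of $\EE$.

\subsubsection*{Extremal contractions}
Let $X$ be a projective manifold. If $K_X$ is not nef, then $\overline{\mathrm{NE}}(X)$ has a $K_X$-negative extremal ray $R$. Its contraction $f\colon X\to Y$ is a morphism with connected fibers onto a normal projective variety. It contracts exactly the curves with class in $R$, and a line bundle is pulled back from $Y$ if and only if it has degree zero on $R$; see \cite[Theorem~3.7]{KM98}. The {\em length} $\ell(R)$ is the minimum of $-K_X\cdot C$ over the rational curves $C$ with class in $R$.

\begin{theorem}[{\cite[Theorem~0.4]{Ion86}, \cite[Theorem~1.1]{Wis91}}]\label{thm:IW}
Let $E$ be an irreducible component of the exceptional locus of $f$, and let $F\subset E$ be an irreducible component of a nontrivial fiber of $f$ through a general point of $E$. Then
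\[
\dim E+\dim F\geq\dim X+\ell(R)-1.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Kaw89}}]\label{thm:kawamata}
If $\dim X=4$ and $f$ is small, then the exceptional locus of $f$ is a disjoint union of copies of $\PP^2$ with normal bundle $\OO(-1)^{\oplus 2}$.
\end{theorem}

\subsubsection*{Projective spaces and projective bundles}
We recognize projective bundles by means of two criteria.

\begin{theorem}[{\cite{KO73}}]\label{thm:KO}
Let $F$ be a projective manifold of dimension $m$, and let $H$ be an ample divisor with $-K_F\sim(m+1)H$. Then $(F,\OO_F(H))\simeq(\PP^m,\OO(1))$.
\end{theorem}

\begin{theorem}[{\cite[Lemma~2.12]{Fuj87}}]\label{thm:fujita}
Let $f\colon X\to Y$ be an equidimensional surjective morphism from a projective manifold onto a normal projective variety. Let $H$ be an $f$-ample divisor such that $(F,\OO_F(H))\simeq(\PP^m,\OO(1))$ for a general fiber $F$. Then $Y$ is smooth, $\EE=f_*\OO_X(H)$ is a vector bundle, and $X=\PP(\EE)$ with tautological class $H$.
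\end{theorem}

\subsubsection*{Manifolds of type $\nn$}
Let $X$ be of type $\nn$ with $r\geq 1$. Put $n=\dim X=\sum n_i$ and $P=\prod\PP^{n_i}$. For real numbers $l_1,\dots,l_r$, we have
\begin{equation}\label{eq:volume}
\Big(\sum_{i=1}^r l_ih_i\Big)^n=\frac{n!}{n_1!\cdots n_r!}\;l_1^{n_1}\cdots l_r^{n_r}\;h_1^{n_1}\cdots h_r^{n_r}.
\end{equation}
Thus no coordinate $l_i$ vanishes anywhere on the K\"ahler cone. This cone is connected, and Definition~\ref{def:type} is unaffected by changing the sign of an $h_i$. From now on, we choose the signs so that {\em every K\"ahler class has positive coordinates}. Then nef classes have non-negative coordinates, and $\int_X h_1^{n_1}\cdots h_r^{n_r}=1$.

Sending the $h_i$ to the hyperplane classes gives a ring isomorphism
\begin{equation}\label{eq:iso}
H^*(X,\ZZ)\simeq H^*(P,\ZZ)
\end{equation}
that respects integration and Pontryagin classes. Every class with positive coordinates corresponds to a K\"ahler class of $P$. In particular, it satisfies the hard Lefschetz theorem on $H^*(X,\RR)$, even if it is not a K\"ahler class of $X$.

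The next lemma is the computation of \cite{HK57} in several variables.

\begin{lemma}\label{lem:c1}
The manifold $X$ is projective, and $\mathrm{Pic}(X)=H^2(X,\ZZ)$. There are signs $\epsilon_i\in\{1,-1\}$ such that
\[
-K_X=\sum_{i=1}^r\epsilon_i(n_i+1)h_i,
\]
and the sum of the $n_i$ with $\epsilon_i=-1$ is even.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so assume $n\geq 2$, and let $\omega$ be a K\"ahler class. By the Hodge index theorem, the quadratic form $\alpha\mapsto\int_X\alpha^2\omega^{n-2}$ on $H^2(X,\RR)$ has positive index $1+2h^{2,0}(X)$. Computing on $P$ through \eqref{eq:iso}, we find that this index is $1$. So $h^{2,0}(X)=0$, and $X$ is projective. The cohomology ring is generated by classes of type $(1,1)$, hence $H^q(X,\OO_X)=0$ for all $q>0$. It follows that $\mathrm{Pic}(X)=H^2(X,\ZZ)$ and $\chi(\OO_X)=1$.

Write $c_1(X)=\sum a_ih_i$. Modulo $2$, the total Steenrod square of $h_i$ is $h_i+h_i^2$, so \eqref{eq:iso} commutes with the Steenrod squares. By Wu's formula, it preserves $w_2$. Therefore $t_i=(a_i-n_i-1)/2$ is an integer.

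The Todd class of $X$ is $e^{c_1(X)/2}\hat A(X)$, and $\hat A(X)$ depends only on the Pontryagin classes. Applying the Riemann--Roch theorem to $X$ and to $P$, we get
\[
1=\chi(\OO_X)=\chi\big(P,\OO(t_1,\dots,t_r)\big)=\prod_{i=1}^r\frac{(t_i+1)(t_i+2)\cdots(t_i+n_i)}{n_i!}.
\]
Each factor is an integer, so it equals $\pm1$. This happens only for $t_i=0$, where the factor is $1$, and for $t_i=-n_i-1$, where it is $(-1)^{n_i}$. These two values give $a_i=n_i+1$ and $a_i=-(n_i+1)$, respectively. The parity statement follows because the product is positive.
\end{proof}

\section{Contractions of fiber type}\label{sec:fiber}

In this section, we show that an extremal contraction of fiber type is a projective bundle and removes one entry from the type.

\begin{proposition}\label{prop:fiber}
Let $X$ be of type $\nn$, and let $f\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$. Assume that $\dim Y<\dim X$. After reordering the indices, the following hold:
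\begin{enumerate}
\item $\epsilon_1=1$, and $X=\PP(\EE)$ with tautological class $h_1$, where $\EE$ is a vector bundle of rank $n_1+1$ on $Y$ with $c(\EE)=1$;
\item $Y$ is a projective manifold of type $(n_2,\dots,n_r)$, with generators that pull back to $h_2,\dots,h_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every class in the hyperplane $R^\perp\subset H^2(X,\RR)$ is pulled back from $Y$, so its $n$-th power is zero. By \eqref{eq:volume}, $R^\perp$ is a coordinate hyperplane, say $\{l_1=0\}$. Thus $h_2,\dots,h_r$ are pullbacks of line bundles on $Y$. An ample class has $l_1>0$ and is positive on $R$. Hence $h_1$ is positive on $R$, that is, $h_1$ is $f$-ample.

If $F$ is an irreducible component of a fiber, then $h_1^{\dim F}\cdot F>0$. Since $h_1^{n_1+1}=0$, we get $\dim F\leq n_1$. Next, let $A$ be ample on $Y$. Then $(f^*A)^{\dim Y}\neq 0$, and $f^*A$ is a combination of $h_2,\dots,h_r$. This gives $\dim Y\leq n-n_1$. Together, the two bounds show that $f$ is equidimensional of relative dimension $n_1$.

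A general fiber $F$ is smooth, and Lemma~\ref{lem:c1} gives $-K_F\sim\epsilon_1(n_1+1)h_1|_F$. Both $-K_F$ and $h_1|_F$ are ample, so $\epsilon_1=1$. By Theorems~\ref{thm:KO} and~\ref{thm:fujita}, $Y$ is smooth and $X=\PP(\EE)$ with tautological class $h_1$.

Identify $H^*(Y,\ZZ)$ with its image in $H^*(X,\ZZ)$, and let $B\subset H^*(Y,\ZZ)$ be the subring generated by $h_2,\dots,h_r$. The classes $1,h_1,\dots,h_1^{n_1}$ form a basis of $H^*(X,\ZZ)$ over $H^*(Y,\ZZ)$ by the Leray--Hirsch theorem. They also form a basis over $B$, by Definition~\ref{def:type}. Therefore $H^*(Y,\ZZ)=B$. Comparing $h_1^{n_1+1}=0$ with the relation
\[
\sum_{j=0}^{n_1+1}(-1)^jc_j(\EE)\,h_1^{n_1+1-j}=0,
\]
we obtain $c(\EE)=1$. The relative Euler sequence now yields $c(T_{X/Y})=(1+h_1)^{n_1+1}$, and so
\[
p(X)=(1+h_1^2)^{n_1+1}\,f^*p(Y).
\]
It follows that $p(Y)=\prod_{i\geq 2}(1+h_i^2)^{n_i+1}$.
\end{proof}

\section{Birational contractions}\label{sec:birational}

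In this section, we show that a manifold of admissible type has no birational Mori contraction. Together with Proposition~\ref{prop:fiber}, the following result proves Theorem~\ref{thm:rays}.

\begin{theorem}\label{thm:birational}
Let $X$ be of type $\nn$, and let $f\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$. Assume that $f$ is birational. Let $E$ be an irreducible component of the exceptional locus of the smallest codimension, and let $b$ be this codimension. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:length} $\ell(R)=1$ and $\dim f(E)=n-2b$;
\item\label{it:two} exactly two of the classes $h_1,\dots,h_r$ are nonzero on $R$; if these are $h_i$ and $h_j$, then $n_i,n_j\geq b$ and $\gcd(n_i+1,n_j+1)=1$;
\item\label{it:self} $|E\cdot F|\geq b+1$ for every $b$-dimensional subvariety $F$ contracted to a point by $f$;
\item\label{it:three} $b\geq 3$.
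\end{enumerate}
In particular, $\nn$ is not admissible.
\end{theorem}

\begin{proof}
Fix a very ample divisor $A$ on $Y$, and set $L=f^*A$ and $z=\dim f(E)$. The class $L$ is nef and $L^n>0$, so all its coordinates are positive by \eqref{eq:volume}. Choose a rational curve $C$ with class in $R$ and $-K_X\cdot C=\ell(R)$, and put
\[
d_i=h_i\cdot C\in\ZZ,\qquad S=\{i\mid d_i\neq 0\}.
\]
The set $S$ is nonempty. Since $L\cdot C=0$, it has at least two elements.

Any $z+1$ general very ample divisors on $Y$ have no common point on $f(E)$. The pullbacks of very ample classes span $R^\perp$, hence
\begin{equation}\label{eq:kill}
w_0w_1\cdots w_z\cdot[E]=0\quad\text{in }H^*(X,\RR),\qquad\text{for all }w_0,\dots,w_z\in R^\perp.
\end{equation}
The argument has five steps.

\medskip

{\bf Step 1.} {\it We prove \ref{it:length}.}

Take a general point of $E$. It lies on no other component of the exceptional locus, so a component of the fiber of $f$ through this point is contained in $E$ and has dimension $n-b-z$. Theorem~\ref{thm:IW} gives
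\[
(n-b)+(n-b-z)\geq n+\ell(R)-1,
\]
that is,
\begin{equation}\label{eq:z}
0\leq z\leq n-2b-(\ell(R)-1).
\end{equation}
The class $L$ has positive coordinates, so multiplication by $L^{n-2b}$ is injective on $H^{2b}(X,\RR)$. As $[E]\neq 0$, we get $L^{n-2b}\cdot[E]\neq 0$. By \eqref{eq:kill}, this forces $z\geq n-2b$. Comparing with \eqref{eq:z}, we obtain $\ell(R)=1$ and $z=n-2b$.

\medskip

{\bf Step 2.} {\it We prove \ref{it:two}, and we determine $[E]$ up to a scalar.}

We use multi-index notation. The monomials $h^\alpha$ with $0\leq\alpha\leq\nn$ and $|\alpha|=b$ form a basis of $H^{2b}(X,\ZZ)$. Write $[E]=\sum_\alpha e_\alpha h^\alpha$ with $e_\alpha\in\ZZ$, and consider the polynomial
\begin{equation}\label{eq:g}
g(l_1,\dots,l_r)=\Big(\sum_i l_ih_i\Big)^{n-b}\cdot E=\sum_\alpha e_\alpha\,\frac{(n-b)!}{(\nn-\alpha)!}\;l^{\nn-\alpha}.
\end{equation}
It is nonzero, because it is positive on ample classes.

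Let $\delta(l)=\sum d_il_i$. Since $-K_X\cdot C=1$, we can write
\[
\sum_i l_ih_i=w(l)+\delta(l)\,(-K_X),
\]
where $w(l)\in R^\perp$ depends linearly on $l$. Expand the $(n-b)$-th power of the right-hand side and intersect with $E$. By \eqref{eq:kill}, only the terms of degree at most $z=n-2b$ in $w(l)$ survive. Each of these has degree at least $b$ in $\delta(l)$. Therefore
\[
g=\delta^b\,q
\]
for some nonzero homogeneous polynomial $q$ of degree $n-2b$.

Denote by $\mathbf v_1,\dots,\mathbf v_r$ the standard basis of $\ZZ^r$, and let $l^u$ be any monomial occurring in $q$. For $i\in S$, the monomial $l_i^b$ occurs in $\delta^b$. The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors, so $u+b\mathbf v_i$ lies in the Newton polytope of $g$. By \eqref{eq:g}, every point of that polytope is bounded above by $\nn$, coordinate by coordinate. Hence the vector $\beta=\nn-u$ satisfies
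\[
\beta_i\geq b\ \text{ for }i\in S,\qquad \beta_i\geq 0\ \text{ for all }i,\qquad \sum_i\beta_i=n-(n-2b)=2b.
\]
Thus $S$ has exactly two elements, say $S=\{1,2\}$, and $\beta=b\mathbf v_1+b\mathbf v_2$. In particular, $q$ has only one monomial, and
\begin{equation}\label{eq:gfactor}
g=\kappa\,(d_1l_1+d_2l_2)^b\;l^{\,\nn-b\mathbf v_1-b\mathbf v_2}
\end{equation}
for some constant $\kappa\neq 0$. Since $u\geq 0$, we have $n_1,n_2\geq b$. Finally, Lemma~\ref{lem:c1} gives
\[
1=-K_X\cdot C=\epsilon_1(n_1+1)d_1+\epsilon_2(n_2+1)d_2,
\]
so $n_1+1$ and $n_2+1$ are coprime.

\medskip

{\bf Step 3.} {\it We prove \ref{it:self}.}

Comparing \eqref{eq:g} with \eqref{eq:gfactor}, we find
\[
[E]=\sum_{k=0}^b e_k\,h_1^{b-k}h_2^{k},\qquad e_k=\kappa\,\gamma_k\,d_1^{k}d_2^{b-k}\in\ZZ,
\]
where the $\gamma_k$ are positive rational numbers. Consequently, the numbers
\[
e_k\,d_1^{b-k}d_2^k=\kappa\,\gamma_k\,(d_1d_2)^b,\qquad k=0,\dots,b,
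\]
are $b+1$ nonzero integers of the same sign.

Let $F$ be as in \ref{it:self}. The class $h_i+d_iK_X$ has degree zero on $C$, so it is pulled back from $Y$ and is trivial on $F$. Therefore
\[
E\cdot F=\Big(\sum_{k=0}^b e_k\,d_1^{b-k}d_2^k\Big)\,\big((-K_X)^b\cdot F\big).
\]
The first factor has absolute value at least $b+1$. The second is a positive integer, since $-K_X$ is $f$-ample.

\medskip

For the last two steps, let $X'\subset X$ be the intersection of the pullbacks of $z=n-2b$ general members of $|A|$. By Bertini's theorem, $X'$ is a connected projective manifold of dimension $2b$. Let $f'\colon X'\to Y'$ be the Stein factorization of $f|_{X'}$. It is birational, and its exceptional locus has codimension at least $b$ by the choice of $E$. By adjunction, $K_{X'}=(K_X+zL)|_{X'}$, so $-K_{X'}$ is $f'$-ample. Moreover, $E\cap X'$ is nonempty, generically reduced of pure dimension $b$, and is mapped by $f'$ to finitely many points.

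\medskip

{\bf Step 4.} {\it We show that $b\neq 1$.}

Suppose that $b=1$. Then $X'$ is a surface, and $E|_{X'}=\Gamma_1+\dots+\Gamma_t$ is a sum of distinct irreducible curves contracted by $f'$. Their intersection matrix is negative definite, and $K_{X'}\cdot\Gamma_j<0$ for all $j$. Hence each $\Gamma_j$ is a $(-1)$-curve. Two of them cannot meet, as their sum would then have non-negative self-intersection. It follows that $E\cdot\Gamma_1=-1$, contrary to \ref{it:self}.

\medskip

{\bf Step 5.} {\it We show that $b\neq 2$.}

Suppose that $b=2$. Then $f'$ is a small birational morphism from a smooth fourfold, and it is not an isomorphism. The curves contracted by $f'$ span a $K_{X'}$-negative extremal face of $\overline{\mathrm{NE}}(X')$. The contraction of an extremal ray of this face is again small. By Theorem~\ref{thm:kawamata}, there is a plane $\Pi\simeq\PP^2$ in $X'$, contracted by $f'$, with $N_{\Pi/X'}\simeq\OO(-1)^{\oplus 2}$.

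The normal bundle of $X'$ in $X$ is a sum of copies of $\OO(L)$, which is trivial on $\Pi$. So $T_X|_\Pi$ has a filtration with quotients $T_{\PP^2}$, $\OO(-1)^{\oplus 2}$, and a trivial bundle. Hence
\[
p_1(X)\cdot\Pi=3+2=5,
\]
and a line of $\Pi$ has degree $3-2=1$ with respect to $-K_X$. The class of this line lies in $R$, so it equals the class of $C$. Thus $h_i|_\Pi=\OO(d_i)$. By Definition~\ref{def:type} and \ref{it:two},
\[
p_1(X)\cdot\Pi=(n_1+1)d_1^2+(n_2+1)d_2^2\geq 3+3=6.
\]
This contradiction proves \ref{it:three}. By \ref{it:two} and \ref{it:three}, the type $\nn$ is not admissible.
\end{proof}

\begin{remark}\label{rem:inadmissible}
Suppose that, over a general point of $f(E)$, the component $E$ is smooth and its fiber is a disjoint union of copies $F\simeq\PP^b$ with $N_{E/X}|_F\simeq\OO(-1)^{\oplus b}$. Then $E\cdot F=(-1)^b$, which is impossible by \ref{it:self}. Thus the analogue of Theorem~\ref{thm:kawamata} for contractions satisfying \ref{it:length} would remove the admissibility hypothesis from all our results. The components of the general fiber are known to be normalized by $\PP^b$; see \cite{HN13}, where the problem of going further is raised.
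\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, we construct the tower, deduce the corollaries, and give examples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (i)--(iii) by induction on $r$, the case $r=0$ being trivial. The manifold $X$ is projective by Lemma~\ref{lem:c1}.

Suppose first that $K_X$ is not nef, and let $f\colon X\to X_1$ be the contraction of a $K_X$-negative extremal ray. As $\nn$ is admissible, Theorem~\ref{thm:birational} shows that $f$ is not birational. By Proposition~\ref{prop:fiber}, after reordering we have $X=\PP(\EE_1)$ with $c(\EE_1)=1$, and $X_1$ is of type $(n_2,\dots,n_r)$. This type is admissible, so the inductive hypothesis applies to $X_1$.

Suppose now that $K_X$ is nef, and take $s=0$. The coordinates of $K_X$ are non-negative, so all the signs in Lemma~\ref{lem:c1} are equal to $-1$. Hence $\dim X$ is even and
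\begin{equation}\label{eq:K}
K_X=\sum_{i=1}^r(n_i+1)h_i.
\end{equation}
By \eqref{eq:volume}, we have $K_X^n>0$, so $K_X$ is big. This proves (i)--(iii).

For (iv), assume that $r-s=1$, and write $m=n_r$ and $h=h_r$. Then $Y$ has even dimension $m$ and Picard number one, and $K_Y=(m+1)h$ is ample by \eqref{eq:K}. From $c_1^2-2c_2=p_1=(m+1)h^2$, we obtain
\[
2(m+1)\,c_2(Y)=m\,c_1(Y)^2.
\]
By Yau's theorem \cite{Yau77}, a projective manifold of dimension $m\geq 2$ with ample canonical class that satisfies this equality is covered by the unit ball. So $\pi_1(X)\simeq\pi_1(Y)$ is infinite, and $X$ is not simply connected.

Finally, $X\to Y$ is smooth with rational fibers, and $Y$ is not uniruled. Hence it is the maximal rationally connected fibration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rc}]
If $X$ is rationally connected, then so is its image $Y$ in Theorem~\ref{thm:main}. By (iii), $Y$ is a point.

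Conversely, let $\EE$ be a vector bundle of rank $m+1$ with $c(\EE)=1$ on a projective manifold $Z$, and let $h$ be the tautological class of $\PP(\EE)$. Then
\[
H^*(\PP(\EE),\ZZ)=H^*(Z,\ZZ)[h]/(h^{m+1}),\qquad p(\PP(\EE))=p(Z)\,(1+h^2)^{m+1}.
\]
By induction, every tower as in the statement is of type $\nn$. It is rational because vector bundles are Zariski locally trivial, and in particular it is rationally connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Such a manifold is simply connected and of admissible type $(a,b)$. In Theorem~\ref{thm:main}, the case $s=0$ is excluded by (iii), as $a+b$ is odd, and the case $s=1$ is excluded by (iv). Hence $s=2$, and $X_1$ is $\PP^a$ or $\PP^b$.
\end{proof}

The following classical construction shows that one cannot require the bundles in Theorem~\ref{thm:main} to split, nor the classes $h_i$ to be nef.

\begin{example}\label{ex:serre}
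Let $k,m\geq 1$, and let $Z\subset\PP^2$ consist of $k^2$ distinct points. The Serre construction gives a locally free extension
\[
0\longrightarrow\OO(k)\longrightarrow\mathcal F\longrightarrow\mathcal I_Z(-k)\longrightarrow 0,
\]
because the Cayley--Bacharach condition for $\OO(-2k-3)$ is vacuous. We have $c_1(\mathcal F)=0$ and $c_2(\mathcal F)=-k^2+k^2=0$. Put $\EE=\mathcal F\oplus\OO^{\oplus(m-1)}$. Complex vector bundles on a closed real $4$-manifold are classified topologically by their rank and Chern classes, so $\PP(\EE)$ is diffeomorphic to $\PP^2\times\PP^m$.

On a line disjoint from $Z$, the bundle $\EE$ has the quotient $\OO(-k)$. Hence the tautological class is not nef, and $\EE$ is nontrivial. Since a sum of line bundles on $\PP^2$ with vanishing Chern classes is trivial, $\EE$ is not a sum of line bundles.
\end{example}

\end{document}
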